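\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\title[Weakly singular kinetic Cucker-Smale equation]{Global regularity for
the kinetic Cucker-Smale equation with weakly singular communication weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
The kinetic Cucker-Smale equation describes a large flock whose members
align their velocities. For weakly singular communication weights, regular
solutions with large data have been known to exist only for a short time.
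We prove that in one dimension they are global, for every weight with an
integrable singularity and all smooth compactly supported data, and we give
a sharp bound on the density for large times. This contrasts with the
Euler-Alignment system, which has a critical threshold. In higher
dimensions, we prove global regularity for large radial data, in a range of
singularities that goes beyond the Coulomb weight. For matrix-valued weights
of Hessian type no symmetry is needed, and we find the exponent at which
global regularity is lost.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
This paper concerns the kinetic Cucker-Smale equation
\begin{align}
&\pa_tf+v\cdot\nabla_xf+\nabla_v\cdot(Ff)=0,\label{eq:f}\\
&F(t,x,v)=\iint\psi(x-y)(w-v)f(t,y,w)\,dydw.\label{eq:F}
\end{align}
The unknown $f(t,x,v)\geq0$ is the distribution of agents with position
$x\in\R^d$ and velocity $v\in\R^d$. We write $\rho=\int f\,dv$ for the
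density and $m=\int\rho\,dx$ for the conserved mass.

The equation is the mean-field version of the flocking model of Cucker and
Smale \cite{CS},
\[\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\neq i}\psi(x_i-x_j)(v_j-v_i),\]
in which the \emph{communication weight} $\psi\geq0$ sets the rate at which
two agents match their velocities.

Throughout, the initial data satisfy
\begin{equation}\label{eq:data}
f_0\in C_c^\infty(\R^d\times\R^d),\qquad f_0\geq0,\qquad f_0\not\equiv0.
\end{equation}
A \emph{smooth solution} is a $C^\infty$ solution whose support is bounded
on compact time intervals. The question is whether such a solution exists
for all time.

\subsection{Bounded interaction}
For regular bounded weights, Ha and Tadmor \cite{HT} constructed global
classical solutions. Their flocking behavior is studied in
\cite{HT,HL,CFRT}. Regularity is governed by the function
\[a=\psi\ast\rho,\]
because \eqref{eq:f} can be written as
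\begin{equation}\label{eq:growth}
(\pa_t+v\cdot\nabla_x+F\cdot\nabla_v)f=d\,a\,f.
\end{equation}
If $\psi$ is bounded, then $a\leq m\|\psi\|_{L^\infty}$, and $f$ grows at
most exponentially.

\subsection{Singular interaction}
The standard singular weight is
\begin{equation}\label{eq:psi}
\psi(x)=|x|^{-s}.
\end{equation}
For $s\geq d$, the integral \eqref{eq:F} diverges for smooth $f$, and the
dynamics is forced to be monokinetic \cite{FP}. We therefore work in the
\emph{weakly singular} range $0<s<d$.

In this range, local wellposedness was proved by Carrillo, Choi and Hauray
\cite{CCH} for $s<d-1$, and by Choi and Jung \cite{CJ} for a range of larger
exponents. Global solutions have been constructed in the class of measures,
by Mucha and Peszek \cite{MP} for $s<1/2$, and by Choi and Zhang \cite{CZ}
for $d=1$ and $s<1$. These results do not exclude concentration. More
recently, Shvydkoy \cite{Sh} established flocking for a class of rough
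kernels, and Cheng, Ha, Lee and Wang \cite{CHLW} obtained local and small
coupling results for the limiting model in which $\psi$ is a Dirac mass.

To our knowledge, global regularity for large data has been open for every
$s\in(0,d)$ and in every dimension. The available bound
$\|a\|_{L^\infty}\lesssim\|f\|_{L^\infty}^{s/d}$ turns \eqref{eq:growth}
into a superlinear differential inequality, however small $s$ is.

Blowup does occur for monokinetic solutions $f=\rho\,\delta(v-u)$, which
solve the Euler-Alignment system. In one dimension their behavior is decided
by the quantity
\begin{equation}\label{def:G}
G=\pa_xu+\psi\ast\rho,
\end{equation}
introduced in \cite{CCTT}.

\begin{theorem}[Tan \cite{Tan}]\label{thm:tan}
Consider the 1D Euler-Alignment system with smooth data and a weight
comparable to $|x|^{-s}$ near the origin, $0<s<1$.
\begin{itemize}
\item The solution is globally regular when $\inf G_0>0$.
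\item It blows up in finite time when $\inf G_0<0$, and also when $G_0$
vanishes on an interval where $\rho_0>0$.
\end{itemize}
\end{theorem}

The first part rests on two facts. The ratio $\rho/G$ is transported, and
$\psi\ast\rho$ is sublinear in $\|\rho\|_{L^\infty}$ by a nonlinear maximum
principle. We carry this argument over to the kinetic equation.

\subsection{Global regularity}
Our first theorem settles the problem in one dimension. It shows that the
kinetic equation has no threshold.

\begin{theorem}[Global regularity in one dimension]\label{thm:1D}
Let $d=1$ and $0\leq\psi\in L^1(\R)+L^\infty(\R)$. For every $f_0$
satisfying \eqref{eq:data}, the equation \eqref{eq:f}-\eqref{eq:F} has a
unique global smooth solution.

Moreover, let $Q=\int\sup_vf_0(x,v)\,dx$, and take $K>0$ so large that
$Q\|(\psi-K)_+\|_{L^1}\leq\frac12$. Then
\begin{equation}\label{eq:rhobound}
\|\rho(t)\|_{L^\infty}\leq2Q\left(\frac1t+Km\right),\qquad\forall~t>0.
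\end{equation}
\end{theorem}

No regularity, symmetry or monotonicity of $\psi$ is assumed. For the weight
\eqref{eq:psi}, the theorem covers all $s\in(0,1)$, and \eqref{eq:rhobound}
is optimal for large times up to a constant depending on $s$.

In higher dimensions, we call $f_0$ \emph{radial} if $f_0(Ox,Ov)=f_0(x,v)$
for all orthogonal matrices $O$. For $d\geq2$ and $0<s<d-1$, set
\begin{equation}\label{def:eps}
\eps=\frac{s\,(s-d+2)_+}{2d\,(d-1-s)},
\end{equation}
and consider the condition
\begin{equation}\label{eq:range}
s(1+\eps)+\frac{d^2\eps^2}{4}<d-1.
\end{equation}
The left hand side is continuous and increasing in $s$, equals $s$ for
$s\leq d-2$, and tends to infinity as $s\to d-1$. So \eqref{eq:range} means
$s<s_d$ for a number $s_d\in(d-2,d-1)$. For instance, $s_2=2/3$ and
$1.49<s_3<1.5$.

\begin{theorem}[Global regularity for radial data]\label{thm:radial}
Let $d\geq2$ and $\psi(x)=|x|^{-s}$ with $0<s<s_d$. For every radial $f_0$
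satisfying \eqref{eq:data}, the equation \eqref{eq:f}-\eqref{eq:F} has a
unique global smooth solution, and
\[\sup_{t\geq0}\|\psi\ast\rho(t)\|_{L^\infty}<\infty.\]
\end{theorem}

For $d\geq3$, this includes all $s\leq1$ and the Coulomb weight $s=d-2$. The
data need not vanish near the origin or near zero angular momentum. The
result may be compared with Batt's theorem \cite{Batt} on radial solutions
of the Vlasov-Poisson system. There $\|f\|_{L^\infty}$ is conserved, whereas
here its growth is the main difficulty.

Finally, Peszek and Poyato \cite{PP1,PP2} studied \eqref{eq:f}-\eqref{eq:F}
with the matrix-valued weight
\begin{equation}\label{eq:hessian}
\psi(x)=\nabla^2\left(\frac{|x|^{2-s}}{2-s}\right)
=|x|^{-s}\left(I-s\,\frac{x\otimes x}{|x|^2}\right),
\end{equation}
and constructed global measure solutions for $0<s<1$. The matrix
\eqref{eq:hessian} is nonnegative exactly when $s\leq1$. We obtain a
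complete answer in this range.

\begin{theorem}[Matrix-valued weights]\label{thm:matrix}
Consider \eqref{eq:f}-\eqref{eq:F} with $d\geq2$ and the weight
\eqref{eq:hessian}.
\begin{itemize}
\item If $0<s<1$, every $f_0$ satisfying \eqref{eq:data} generates a unique
global smooth solution.
\item If $s=1$, some $f_0$ satisfying \eqref{eq:data} generate solutions
that blow up in finite time.
\end{itemize}
\end{theorem}

We do not settle the case of the scalar weight \eqref{eq:psi} in dimension
$d\geq2$ when the data are not radial, or when $s\geq s_d$.

\medskip

Section \ref{sec:local} contains the local theory and reduces global
regularity to a bound on $f$ and its support. In Section \ref{sec:1D} we
prove Theorem \ref{thm:1D}, by writing $f$ as a superposition of monokinetic
sheets on each of which $G$ is positive. Theorem \ref{thm:radial} is proved
in Section \ref{sec:radial}, where the transported ratio is replaced by a
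quantity that is monotone along each characteristic path. Section
\ref{sec:matrix} treats matrix-valued weights.

\section{Local wellposedness and continuation criterion}\label{sec:local}
In this section $\psi$ may be scalar or matrix-valued. Let $R(t)$ be the
radius of the smallest ball of $\R^{2d}$, centered at the origin, that
contains $\supp f(t)$.

\begin{theorem}[Local wellposedness]\label{thm:local}
Let $\psi\in L^1(\R^d)+L^\infty(\R^d)$, and let $f_0$ satisfy
\eqref{eq:data}. Then \eqref{eq:f}-\eqref{eq:F} has a unique smooth solution
on a maximal interval $[0,T^*)$.

Assume in addition that $d=1$, or that $\nabla\psi\in L^1+L^\infty$. If
$T^*<\infty$, then
\begin{equation}\label{eq:BKM}
\sup_{t<T^*}\big(\|f(t)\|_{L^\infty}+R(t)\big)=\infty.
\end{equation}
\end{theorem}

\begin{proof}
We have $F=\psi\ast j-(\psi\ast\rho)v$, where $j=\int vf\,dv$. Suppose $f$
is supported in the ball $B_R$. Letting $x$-derivatives fall on $\rho$ and
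$j$, we get
\begin{equation}\label{eq:Fbound}
\|F\|_{C^k(B_R)}+\|\nabla_vF\|_{C^k(B_R)}\leq C(k,R,\psi)\|f\|_{C^k},
\qquad k\geq0.
\end{equation}
Differentiating \eqref{eq:f} and integrating along characteristics yields
the following inequalities, understood in integral form:
\begin{align}
\frac d{dt}\|f\|_{C^1}&\leq C\big(1+\|f\|_{L^\infty}
+\|\nabla_xF\|_{L^\infty(B_R)}\big)\|f\|_{C^1},\label{eq:C1}\\
\frac d{dt}\|f\|_{C^k}&\leq C\big(1+\|f\|_{C^{k-1}}\big)\|f\|_{C^k},
\qquad k\geq2.\label{eq:Ck}
\end{align}

Set $f^0=f_0$, and let $f^{n+1}$ solve the linear equation \eqref{eq:f} with
the force generated by $f^n$. By \eqref{eq:Fbound} and the computation
behind \eqref{eq:C1}, there is $T>0$, depending only on $\psi$, $R(0)$ and
$\|f_0\|_{C^1}$, such that on $[0,T]$ all iterates are supported in
$B_{R(0)+1}$ and bounded in $C^1$ by $2\|f_0\|_{C^1}$. For $k\geq2$, the
$C^k$ estimate is linear in $\|f^n\|_{C^k}+\|f^{n+1}\|_{C^k}$. So by
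induction on $k$ the iterates are bounded in every $C^k$ on the same
interval. Subtracting two consecutive equations gives
\[\|(f^{n+1}-f^n)(t)\|_{L^\infty}\leq
C\int_0^t\|(f^n-f^{n-1})(\tau)\|_{L^\infty}d\tau.\]
Hence the iterates converge uniformly, and by interpolation in every $C^k$,
to a smooth solution. The same difference estimate gives uniqueness. The
solution can be continued as long as $R(t)$ and $\|f(t)\|_{C^1}$ stay
bounded.

Now suppose that $T^*<\infty$ and \eqref{eq:BKM} fails. We reach a
contradiction by bounding $\|f\|_{C^1}$. If $\nabla\psi\in L^1+L^\infty$,
then $\|\nabla_xF\|_{L^\infty(B_R)}\leq C\|f\|_{L^\infty}$, and
\eqref{eq:C1} gives the bound.

If $d=1$, define
\begin{equation}\label{def:E}
E=\Psi\ast\rho,\qquad\Psi(x)=\int_0^x\psi(y)\,dy.
\end{equation}
Then $\pa_xE=a$, and $\pa_t\rho+\pa_xj=0$ gives $\pa_tE=-\psi\ast j$.
Therefore
\begin{equation}\label{eq:exact}
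F=-(\pa_t+v\pa_x)E.
\end{equation}
It follows that $g(t,x,\omega)=f(t,x,\omega-E(t,x))$ solves
\[\pa_tg+(\omega-E)\pa_xg=ag,\qquad\rho=\int g\,d\omega.\]
The functions $g$ and $a=\pa_xE$ are bounded on $[0,T^*)$, and so is the
support of $g$. Also, $\|\pa_xa\|_{L^\infty}\leq C\|g\|_{C^1}$. Hence
$\frac d{dt}\|g\|_{C^1}\leq C\|g\|_{C^1}$, and
$\|f\|_{C^1}\leq C\|g\|_{C^1}$ stays bounded.
\end{proof}

We denote by $(X,V)(t;x,v)$ the characteristic path
\[\dot X=V,\qquad\dot V=F(t,X,V),\qquad(X,V)(0)=(x,v).\]
It exists on $[0,T^*)$, since $F$ is affine in $v$ with coefficients that
are bounded on compact time intervals. This flow pushes $f_0\,dxdv$ forward
to $f(t)\,dxdv$.

We shall use the following elementary fact several times. The maximum (or
minimum) of a smooth family of functions of $t$ over a compact set of
parameters is locally Lipschitz. At almost every $t$, its derivative is that
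of any member attaining the extremum.

\begin{remark}\label{rem:BKM}
Let $\psi$ be scalar and nonnegative. At a point of $\supp f(t)$ where $|v|$
is largest, \eqref{eq:F} gives $v\cdot F\leq0$. So the maximal speed does
not increase, and $R(t)\leq C(1+t)$. In view of \eqref{eq:growth}, to
exclude \eqref{eq:BKM} it is then enough to show that $a$ is bounded on
$[0,T^*)\times\R^d$.
\end{remark}

\section{Global regularity in one dimension}\label{sec:1D}
This section contains the proof of Theorem \ref{thm:1D}.

\subsection{Decomposition into subcritical sheets}
By \eqref{eq:exact}, the quantity $V+E(t,X)$ is constant along
characteristic paths. This first integral is well known. See \cite{HPZ,CZ},
and \cite{AC} for the Dirac weight. It gives
\begin{equation}\label{eq:first}
\dot X=v+E(0,x)-E(t,X).
\end{equation}
Let $J=\pa_vX$. Differentiating \eqref{eq:first} in $v$, we obtain
\begin{equation}\label{eq:J}
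\dot J=1-a(t,X)J,\qquad J(0)=0.
\end{equation}
In particular $J>0$ for $t>0$, so $v\mapsto X(t;x,v)$ is strictly
increasing.

Fix $x$. At any time $t>0$, the agents that started from $x$ form a
monokinetic sheet, with velocity and density
\[u^x(t,X)=V,\qquad\rho^x(t,X)=\frac{f_0(x,v)}{J}.\]
The slope of $u^x$ is $\dot J/J$. By \eqref{eq:J}, the quantity
\eqref{def:G} of the sheet, formed with the total density $\rho$, satisfies
\[G^x=\frac{\dot J}{J}+a=\frac1J>0,\qquad\frac{\rho^x}{G^x}=f_0(x,v).\]
Thus every sheet is subcritical in the sense of Theorem \ref{thm:tan}, and
its transported ratio is $f_0$ itself. The sheets interact only through $a$,
so they can be estimated together.

\subsection{The bound on the density}
Define
\[\underline J(t)=\min_{(x,v)\in\supp f_0}J(t;x,v).\]
This function vanishes at $t=0$ and is positive on $(0,T^*)$.

\subsubsection*{Step 1: Summing over the sheets}
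We change variables from $v$ to $X$, as in the dispersion estimate of Bardos
and Degond \cite{BD}. For $t>0$ and $0\leq\varphi\in C_c(\R)$,
\begin{align*}
\int\varphi\,\rho(t)\,dy&=\iint\varphi(X)f_0\,dvdx\\
&\leq\frac1{\underline J(t)}\int\Big(\sup_vf_0(x,v)\Big)
\int\varphi(X)J\,dv\,dx
\leq\frac Q{\underline J(t)}\int\varphi\,dy.
\end{align*}
Therefore,
\begin{equation}\label{eq:rhoJ}
\|\rho(t)\|_{L^\infty}\leq\frac Q{\underline J(t)}.
\end{equation}

\subsubsection*{Step 2: The nonlinear maximum principle}
Since $\psi\in L^1+L^\infty$, we have $\|(\psi-K)_+\|_{L^1}\to0$ as
$K\to\infty$. So the constant $K$ in Theorem \ref{thm:1D} exists. From
$\psi\leq(\psi-K)_++K$ and \eqref{eq:rhoJ}, we get
\begin{equation}\label{eq:NMP}
a\leq\|(\psi-K)_+\|_{L^1}\|\rho\|_{L^\infty}+Km
\leq\frac1{2\underline J}+Km.
\end{equation}
The first inequality is the estimate behind \cite[Lemma 4.1]{Tan}, written
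for a general weight.

\subsubsection*{Step 3: A lower bound on $\underline J$}
Evaluate \eqref{eq:J} on a path where the minimum is attained, and use
\eqref{eq:NMP}. For almost every $t$,
\[\frac d{dt}\underline J\geq
1-\left(\frac1{2\underline J}+Km\right)\underline J
=\frac12-Km\,\underline J.\]
Integrating, and using $z/(1-e^{-z})\leq1+z$ for $z>0$, we find
\[\frac1{\underline J(t)}\leq\frac{2Km}{1-e^{-Kmt}}
\leq2\left(\frac1t+Km\right).\]
With \eqref{eq:rhoJ}, this proves \eqref{eq:rhobound} on $(0,T^*)$. With
\eqref{eq:NMP}, it gives $a\leq t^{-1}+2Km$. Near $t=0$ the function $a$ is
bounded by the local theory. Theorem \ref{thm:local} and Remark
\ref{rem:BKM} now imply $T^*=\infty$, and Theorem \ref{thm:1D} is proved.

\subsection{An example: the bound is sharp}
Let $\psi=|x|^{-s}$ with $0<s<1$. Then
$\|(\psi-K)_+\|_{L^1}=\frac{2s}{1-s}K^{-(1-s)/s}$, and \eqref{eq:rhobound}
gives
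\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\|\rho(t)\|_{L^\infty}\leq C_s\,m\,Q^{1/(1-s)}.
\end{equation}

To see that this cannot be improved, take any nonzero
$0\leq\rho_0\in C_c^\infty(\R)$, and a smooth probability density
$\eta\leq2$ supported in $[0,1]$. For $\delta>0$, let
\[f_0(x,v)=\frac{\rho_0(x)}{\delta}\,
\eta\left(\frac{v+\Psi\ast\rho_0(x)}{\delta}\right).\]
Then $m/\delta\leq Q\leq2m/\delta$. As $\delta\to0$, these data converge to
monokinetic data with $G_0\equiv0$, which blow up by Theorem \ref{thm:tan}.

We follow the blowup argument of \cite[Section 5]{Tan}. Let $[x_-,x_+]$ be
the convex hull of $\supp\rho(t)$, and let $D=x_+-x_-$. On this interval
$a\geq mD^{-s}$. By \eqref{eq:first}, for almost every $t$,
\[\dot D\leq\delta-\int_{x_-}^{x_+}a\,dy\leq\delta-mD^{1-s}.\]
Hence $\limsup_{t\to\infty}D\leq(\delta/m)^{1/(1-s)}$. As
$\|\rho\|_{L^\infty}\geq m/D$, we conclude that
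\[\liminf_{t\to\infty}\|\rho(t)\|_{L^\infty}\geq m\,(Q/2)^{1/(1-s)},\]
which matches \eqref{eq:limsup}.

\section{Radial solutions in higher dimensions}\label{sec:radial}
We turn to Theorem \ref{thm:radial}. For $d\geq2$ and a scalar weight, the
force is no longer an exact derivative along characteristic paths. At the
hydrodynamic level, $\nabla\cdot u+\psi\ast\rho$ no longer solves the
continuity equation. See \cite{TanRad} for radial thresholds with bounded
weights. We shall build a substitute for $G$ from the average of $a$ over a
ball and the angle swept by the path.

By uniqueness, $f(t)$ is radial. So, with $r=|x|$,
\[a=a(t,r),\qquad\psi\ast j=\beta(t,r)\,x,\qquad F=\beta x-av.\]
Since $|\beta|\leq\|\nabla(\psi\ast j)\|_{L^\infty}$, both $a$ and $\beta$
are bounded on compact subintervals of $[0,T^*)$. Let
\[\bar a(t,r)=\frac d{r^d}\int_0^ra(t,r')\,(r')^{d-1}dr'\]
be the average of $a$ over the ball of radius $r$. We integrate the identity
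$\pa_ta+\nabla\cdot(\psi\ast j)=0$ over this ball, and we differentiate the
definition of $\bar a$. This gives
\begin{equation}\label{eq:abar}
\pa_t\bar a=-d\beta,\qquad r\pa_r\bar a=d(a-\bar a).
\end{equation}

\subsection{Two estimates on radial potentials}
\begin{lemma}\label{lem:potential}
Let $0<s<d-1$, let $0\leq\rho\in C_c^\infty(\R^d)$ be radial, and let
$a=|x|^{-s}\ast\rho$. Then, with $\eps$ as in \eqref{def:eps},
\begin{equation}\label{eq:potential}
\|a\|_{L^\infty}\leq C(d,s)\int|y|^{-s}\rho(y)\,dy,\qquad
a\leq(1+\eps)\,\bar a.
\end{equation}
\end{lemma}

\begin{proof}
Let $k(r)$ be the mean of $|re-y|^{-s}$ over the unit sphere $|y|=1$, where
$|e|=1$. As $s<d-1$, the function $k$ is continuous and bounded. Moreover,
\begin{equation}\label{eq:shells}
a(r)=\int|y|^{-s}\,k\big(r/|y|\big)\rho(y)\,dy.
\end{equation}
This proves the first estimate.

If $s\leq d-2$, then $a$ is smooth, radial and superharmonic, hence
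nonincreasing in $r$. So $a\leq\bar a$, which is the second estimate.

Let $d-2<s<d-1$. By \eqref{eq:shells}, it is enough to prove
$k\leq(1+\eps)\bar k$, where $\bar k$ is the ball average of $k$. Put
$\mu=\frac s2$, $\nu=\frac{s-d+2}2$ and $\gamma=\frac d2$. These numbers are
positive, and $\gamma-\mu-\nu=d-1-s>0$. With the Pochhammer symbol
$(\cdot)_n$, we have $\Delta^n|x|^{-s}=4^n(\mu)_n(\nu)_n|x|^{-s-2n}$. Since
$k(r)$ is also the mean of $|x|^{-s}$ over the sphere of radius $r$ centered
at $e$, Pizzetti's expansion of spherical means gives
\[k(r)=\sum_{n\geq0}c_nr^{2n}={}_2F_1(\mu,\nu;\gamma;r^2),\qquad
c_n=\frac{(\mu)_n(\nu)_n}{n!\,(\gamma)_n}>0,\]
for $r\leq1$. Averaging term by term,
\[\bar k(r)=\sum_{n\geq0}\frac{\gamma}{\gamma+n}\,c_nr^{2n}
={}_2F_1(\mu,\nu;\gamma+1;r^2).\]
Gauss's formula
${}_2F_1(\mu,\nu;\gamma;1)=\frac{\Gamma(\gamma)\Gamma(\gamma-\mu-\nu)}
{\Gamma(\gamma-\mu)\Gamma(\gamma-\nu)}$ yields
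\[\frac{k(1)}{\bar k(1)}
=\frac{(\gamma-\mu)(\gamma-\nu)}{\gamma(\gamma-\mu-\nu)}
=1+\frac{\mu\nu}{\gamma(\gamma-\mu-\nu)}=1+\eps.\]

So $H=(1+\eps)\bar k-k$ vanishes at $r=1$. Its coefficients
$\big(\frac{(1+\eps)\gamma}{\gamma+n}-1\big)c_n$ are nonnegative up to some
index $n_0$ and negative afterwards. Hence $H(r)\geq r^{2n_0}H(1)=0$ for
$r\leq1$. For $r>1$, the function $k(r)=r^{-s}k(1/r)$ is decreasing, and
\[(r^dH)'=\eps\,d\,r^{d-1}k-r^dk'\geq0.\]
Thus $H\geq0$ there as well.
\end{proof}

\subsection{A monotone quantity}
Fix $(x,v)\in\supp f_0$ with $x$ and $v$ linearly independent. The excluded
points form a null set. Let $v_\perp>0$ be the length of the component of
$v$ orthogonal to $x$.

The path solves
\begin{equation}\label{eq:Xode}
\ddot X=\beta X-a\dot X,
\end{equation}
where the scalar coefficients are evaluated at $(t,|X(t)|)$. It therefore
stays in the plane spanned by $x$ and $v$. Its angular momentum is
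$|x|v_\perp\exp(-\int_0^ta)$, which never vanishes. So we may use polar
coordinates $(r(t),\theta(t))$ in this plane, with $r>0$, $\theta(0)=0$ and
$\dot\theta>0$. The angle is not reduced modulo $2\pi$. Equation
\eqref{eq:Xode} becomes
\begin{equation}\label{eq:polar}
\ddot r=r\dot\theta^2+\beta r-a\dot r,\qquad
r\ddot\theta=-2\dot r\dot\theta-ar\dot\theta.
\end{equation}

Define $p$ and $\kappa$ by
\begin{equation}\label{def:p}
1-\frac1p=\frac{d^2\eps^2}{4(d-1)},\qquad\kappa=p(1+\eps).
\end{equation}
Condition \eqref{eq:range} ensures that $1\leq p<\infty$ and
\begin{equation}\label{eq:skappa}
s\kappa<d-1.
\end{equation}
For $\theta>0$, set
\[\chi(\theta)=h(\theta)^p,\qquad
h(\theta)=\sin\Big(\min\Big\{\frac{\theta}{\sqrt p},\frac\pi2\Big\}\Big).\]
The function $\chi$ is $C^1$ and nondecreasing, with $0<\chi\leq1$. It is
smooth except at $\theta=\pi\sqrt p/2$. Away from that point,
$ph''+h\geq0$, and hence
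\begin{equation}\label{eq:chi}
\frac{\chi''}{\chi}+1\geq
\Big(1-\frac1p\Big)\Big(\frac{\chi'}{\chi}\Big)^2.
\end{equation}

For $t>0$, we define along the path
\[z=r\chi(\theta),\qquad G=d\,\frac{\dot z}{z}+\bar a(t,r).\]
Here $z^d$ plays the role of a volume, and $d\,\dot z/z$ that of
$\nabla\cdot u$. The next proposition replaces the conservation of $G/\rho$.

\begin{proposition}[Monotonicity]\label{prop:mono}
The function $G\,z^d\,\chi(\theta)^{d\eps}$ is nondecreasing on $(0,T^*)$.
\end{proposition}

\begin{proof}
The function is continuous. Since $\dot\theta>0$, it is differentiable
except possibly at one time. Let
\[B=\frac{\dot z}{z},\qquad
\sigma=\frac{\chi'(\theta)}{\chi(\theta)}\,\dot\theta\geq0,
\qquad\text{so that}\quad\frac{\dot r}{r}=B-\sigma.\]
From \eqref{eq:polar}, we compute
\[\ddot z=\beta z-a\dot z+r(\chi''+\chi)\dot\theta^2.\]
Together with \eqref{eq:chi}, this implies
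\[\dot B\geq-B^2-aB+\beta+\Big(1-\frac1p\Big)\sigma^2.\]
On the other hand, \eqref{eq:abar} gives
\[\frac1d\,\frac d{dt}\bar a(t,r(t))=-\beta+(a-\bar a)(B-\sigma).\]
The coefficient $\beta$ cancels when we add the last two lines. Using
$a-\bar a\leq\eps\bar a$ and $\sigma\geq0$, we obtain
\begin{align*}
\frac{\dot G}{d}
&\geq-B^2-\bar aB-(a-\bar a)\sigma+\Big(1-\frac1p\Big)\sigma^2\\
&\geq-B^2-\bar a\,(B+\eps\sigma)+\Big(1-\frac1p\Big)\sigma^2.
\end{align*}
Now substitute $\bar a=G-dB$. By the choice \eqref{def:p},
\begin{align*}
\frac{\dot G}{d}+G(B+\eps\sigma)
&\geq(d-1)B^2+d\eps B\sigma+\Big(1-\frac1p\Big)\sigma^2\\
&=(d-1)\left(B+\frac{d\eps\sigma}{2(d-1)}\right)^2\geq0.
\end{align*}
The logarithmic derivative of $z^d\chi^{d\eps}$ is $d(B+\eps\sigma)$, so the
claim follows.
\end{proof}

\subsection{The bound on $\psi\ast\rho$}
Below, $c$ and $C$ denote positive constants that may depend on $d$, $s$ and
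$f_0$, but not on the path or on $t$. Let
\[A(t)=1+\sup_{0\leq\tau\leq t}\|a(\tau)\|_{L^\infty},\]
which is finite for $t<T^*$.

\subsubsection*{Step 1: Positivity after a short time}
Let $\alpha$ solve $\ddot\alpha=\beta\alpha-a\dot\alpha$ with $\alpha(0)=0$
and $\dot\alpha(0)=1$, the coefficients being those of \eqref{eq:Xode}.
Projecting \eqref{eq:Xode} orthogonally to $x$, we get
\begin{equation}\label{eq:alpha}
r\sin\theta=v_\perp\alpha.
\end{equation}
Since $a$ and $\beta$ are bounded for short times, there is
$t_0\in(0,T^*)$, independent of the path, such that
$\frac12\leq\dot\alpha\leq2$ on $[0,t_0]$. In particular $\alpha>0$ on
$(0,t_0]$, so $0<\theta(t_0)<\pi$.

For $0<\theta<\pi$, we have
\begin{equation}\label{eq:chi2}
\frac{\chi'(\theta)}{\chi(\theta)}\geq\cot\theta,\qquad
h(\theta)\geq\frac{\sin\theta}{\sqrt p}.
\end{equation}
For $\theta\leq\pi/2$, these follow from
$\chi'/\chi=\sqrt p\cot(\theta/\sqrt p)$ and from the concavity of the sine.
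For $\theta>\pi/2$, they follow from the monotonicity of $h$.

By \eqref{eq:alpha} and \eqref{eq:chi2}, at time $t_0$,
\[\frac Gd\geq\frac{\dot z}{z}\geq\frac{\dot r}{r}+\dot\theta\cot\theta
=\frac{\dot\alpha}{\alpha}\geq\frac1{4t_0},\qquad
\chi(\theta)\geq c\Big(\frac{v_\perp}{r}\Big)^p.\]
As $r(t_0)\leq C$ and $p\geq1$, both $\chi(\theta(t_0))$ and $z(t_0)$ are at
least $c\,v_\perp^p$. Since also $v_\perp\leq C$ and $\kappa\geq p$, there
is $c_0>0$, independent of the path, such that
\begin{equation}\label{eq:initial}
z^d\geq c_0v_\perp^{d\kappa}\quad\text{and}\quad
Gz^d\chi^{d\eps}\geq c_0v_\perp^{d\kappa}\qquad\text{at }t=t_0.
\end{equation}

\subsubsection*{Step 2: Distance from the origin}
Fix $t\in[t_0,T^*)$. By Proposition \ref{prop:mono}, the second inequality
in \eqref{eq:initial} persists on $[t_0,t]$. As $\chi\leq1$, it gives
$Gz^d\geq c_0v_\perp^{d\kappa}$. Hence, for $\tau\in[t_0,t]$,
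\[\frac d{d\tau}z^d=Gz^d-\bar a\,z^d\geq c_0v_\perp^{d\kappa}-A(t)\,z^d.\]
Since $A(t)\geq1$, the first inequality in \eqref{eq:initial} and comparison
with a constant yield $z(t)^d\geq c_0v_\perp^{d\kappa}/A(t)$. Therefore,
\begin{equation}\label{eq:distance}
|X(t;x,v)|\geq z(t)\geq c\,v_\perp^{\kappa}A(t)^{-1/d}.
\end{equation}

\subsubsection*{Step 3: A sublinear inequality}
Lemma \ref{lem:potential} and \eqref{eq:distance} imply, for
$t\in[t_0,T^*)$,
\[\|a(t)\|_{L^\infty}\leq C\iint|X(t;x,v)|^{-s}f_0\,dxdv
\leq CA(t)^{s/d}\iint v_\perp^{-s\kappa}f_0\,dxdv.\]
For fixed $x\neq0$, the number $v_\perp$ is the length of the projection of
$v$ onto a space of dimension $d-1$. So the last integral is finite by
\eqref{eq:skappa}. Since $A$ is nondecreasing, we arrive at
\[A(t)\leq A(t_0)+CA(t)^{s/d},\qquad t_0\leq t<T^*.\]
As $s<d$, this bounds $A(t)$ independently of $t$.

Finally, $\nabla\psi\in L^1+L^\infty$ because $s<d-1$. Theorem
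\ref{thm:local} and Remark \ref{rem:BKM} give $T^*=\infty$, and Theorem
\ref{thm:radial} is proved.

\section{Extension to matrix-valued weights}\label{sec:matrix}
It remains to prove Theorem \ref{thm:matrix}. For the weight
\eqref{eq:hessian} with $0<s\leq1$, set
\[E=\big(x|x|^{-s}\big)\ast\rho,\qquad a=|x|^{-s}\ast\rho.\]
Then $\nabla E=\psi\ast\rho$ is symmetric, and $0\leq\nabla E\leq aI$. As in
\eqref{eq:exact}, we have $F=-(\pa_t+v\cdot\nabla_x)E$. This leads to the
first order formulation used in \cite{PP1,PP2},
\begin{equation}\label{eq:firstd}
\dot X=\omega-E(t,X),\qquad\omega=v+E(0,x).
\end{equation}

Let $D(t)=\max\{|x|:x\in\supp\rho(t)\}$. On $\supp\rho(t)$ we have
$|E|\leq m(2D)^{1-s}$. By \eqref{eq:firstd}, $D$ and the velocities, and
therefore $R$, stay bounded on bounded time intervals.

\subsection{Global regularity for $s<1$}
Along characteristic paths,
$\frac d{dt}f=(\nabla\cdot E)f\leq d\,a\,f$. So we need to bound the time
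integral of $a$ along each path. For a compact interval
$\mathcal I\subset[0,T^*)$, define
\[\ell(\mathcal I)=\sup\int_{\mathcal I}a(t,X(t))\,dt,\]
where the supremum is over all $\omega\in\R^d$ and all solutions of
$\dot X=\omega-E(t,X)$. The next lemma takes the place of the lower bound on
$J$ in Section \ref{sec:1D}.

\begin{lemma}[Separation of paths]\label{lem:sep}
Suppose $\ell(\mathcal I)\leq\frac13$. Let $X_0$ and $X_1$ be paths with
parameters $\omega_0$ and $\omega_1$, and let $t_*\in\mathcal I$ minimize
$|X_1-X_0|$. Then
\[|X_1(t)-X_0(t)|\geq\frac15\,|t-t_*|\,|\omega_1-\omega_0|,
\qquad\forall~t\in\mathcal I.\]
\end{lemma}

\begin{proof}
Write $Z=X_1-X_0$ and $\zeta=\omega_1-\omega_0$. For $\lambda\in[0,1]$, let
$X_\lambda$ be the path with parameter $\omega_0+\lambda\zeta$ and
$X_\lambda(t_*)=X_0(t_*)+\lambda Z(t_*)$. Then $\xi=\pa_\lambda X_\lambda$
solves
\[\dot\xi=\zeta-\nabla E(t,X_\lambda)\,\xi,\qquad\xi(t_*)=Z(t_*).\]
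Fix $t\in\mathcal I$, and put $M=|Z(t_*)|+|t-t_*||\zeta|$. Taking suprema
between $t_*$ and $t$, we have $\sup|\xi|\leq M+\frac13\sup|\xi|$, so
$\sup|\xi|\leq\frac32M$. Consequently,
\[|\xi(t)-Z(t_*)-(t-t_*)\zeta|\leq\frac M2.\]
Integrating in $\lambda$, the same bound holds with $Z(t)$ in place of
$\xi(t)$. It follows that
$|t-t_*||\zeta|\leq2|Z(t)|+3|Z(t_*)|\leq5|Z(t)|$.
\end{proof}

Suppose $\ell(\mathcal I)\leq\frac13$, and let $X_0$ be any path. Since
$s<1$, Lemma \ref{lem:sep} gives
\begin{align*}
\int_{\mathcal I}a(t,X_0(t))\,dt
&=\iint\int_{\mathcal I}|X(t;x,v)-X_0(t)|^{-s}dt\;f_0\,dxdv\\
&\leq\frac{2\cdot5^s}{1-s}\,|\mathcal I|^{1-s}
\iint\frac{f_0(x,v)}{|v+E(0,x)-\omega_0|^s}\,dxdv.
\end{align*}
The last integral is bounded uniformly in $\omega_0$, because $f_0$ is
bounded and compactly supported. So there is $C_*=C_*(d,s,f_0)$ such that
\begin{equation}\label{eq:boot}
\ell(\mathcal I)\leq\tfrac13\quad\Longrightarrow\quad
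\ell(\mathcal I)\leq C_*|\mathcal I|^{1-s}.
\end{equation}

Choose $\tau>0$ with $C_*\tau^{1-s}=\frac14$. For fixed $t_1$, the function
$t\mapsto\ell([t_1,t])$ vanishes at $t_1$. It is continuous, since $a$ is
bounded on compact subintervals of $[0,T^*)$. By \eqref{eq:boot}, it cannot
reach $\frac13$ while $t-t_1\leq\tau$. Hence $\ell(\mathcal I)\leq\frac14$
whenever $|\mathcal I|\leq\tau$. Splitting $[0,t]$ into such intervals, we
obtain
\[\|f(t)\|_{L^\infty}\leq\|f_0\|_{L^\infty}
\exp\left[\frac d4\Big(1+\frac t\tau\Big)\right].\]
As $s<1\leq d-1$, we have $\nabla\psi\in L^1+L^\infty$. Theorem
\ref{thm:local} then gives $T^*=\infty$.

\subsection{Finite time blowup for $s=1$}
Let $\rho_0$ and $\eta$ be smooth even probability densities, supported in
the balls of radius $1$ and $\frac14$ respectively. Take
\[f_0(x,v)=\rho_0(x)\,\eta\Big(v+\frac{x}{|x|}\ast\rho_0(x)\Big).\]
Then $f_0$ satisfies \eqref{eq:data}, $m=1$, and $|\omega|\leq\frac14$ on
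its support. The solution is invariant under $(x,v)\mapsto(-x,-v)$, so
$\int y\rho(t,y)\,dy=0$.

We use the argument of Bertozzi, Carrillo and Laurent \cite{BCL} for the
aggregation equation. Let $x\in\supp\rho(t)$ with $|x|=D(t)$, and put
$e=x/|x|$. For $y\in\supp\rho(t)$, we have $e\cdot(x-y)\geq0$ and
$|x-y|\leq2D$. Therefore,
\[e\cdot E(t,x)=\int\frac{e\cdot(x-y)}{|x-y|}\rho(t,y)\,dy
\geq\frac1{2D}\int e\cdot(x-y)\rho(t,y)\,dy=\frac12.\]
By \eqref{eq:firstd}, $\dot D\leq\frac14-\frac12$ for almost every $t<T^*$.
Since $D(0)\leq1$, and $D(t)>0$ as long as the solution is smooth, we
conclude that $T^*\leq4$. This completes the proof of Theorem
\ref{thm:matrix}.

\end{document}
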